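\documentclass{article}
\usepackage{amsmath,amssymb}
\addtocounter{section}{-1}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Notations}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{On integrability of generalized Veronese curves of distributions: a proof by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w(t)$ be the distribution annihilated by the 1-forms
$\g^i(t)=\g^i_0+t\g^i_1+\cdots+t^n\g^i_n$, $i=1,\ldots,k$, whose
coefficients make up a coframe. A theorem of Panasyuk says that
integrability of $w(t)$ for $n+3$ values of $t$ implies integrability
for all $t$. We prove it by observing that $w(t)$ is spanned by vector
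fields $v(t)$ linear in $t$, so that the obstructions
$\g^i(t)([v(t),v'(t)])$ are polynomials of degree at most $n+2$. The
same vector fields give a short proof of Panasyuk's theorem on lifting
such a family to a complexification.
\end{abstract}

\section{Introduction}

Veronese webs appeared in the work of I.~M.~Gelfand and I.~Zakharevich
\cite{gz} on the local geometry of bihamiltonian structures. In
codimension 1, such a web is given locally by a coframe
$\g_0,\ldots,\g_n$ for which the form
$\g(t)=\g_0+t\g_1+\cdots+t^n\g_n$ satisfies
\[
d\g(t)\wedge\g(t)=0
\]
for every $t$. The degree of this equation shows that it is enough to
check $2n+1$ values of $t$. Zakharevich \cite{z} conjectured that $n+3$
values are enough.

A.~Panasyuk \cite{p1} proved the conjecture in any codimension, in the
real-analytic category. He first lifted the distributions to a
complexification of the manifold \cite[Theorem 1]{p1} and then
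extracted the bound $n+3$ from that construction
\cite[Theorem 2]{p1}. Other proofs were found by T.~B.~Bouetou and
J.~P.~Dufour \cite[Theorem 4.1]{bd}, by M.~A.~Akivis and V.~V.~Goldberg
\cite{ag} through the differential geometry of classical webs, and by
F.~J.~Turiel \cite[Corollary 2.1.2]{t} and Panasyuk \cite{p2} through
Nijenhuis operators.

The shortest proof known to us, and the closest to ours, is that of
\cite{bd}. Its authors note that counting degrees requires too many
values of $t$, whether the Frobenius condition is written with 1-forms
or with vector fields. They therefore represent the distributions as
$(G-t\Id)w(\infty)$ with an invertible operator field $G$, move two of
the given values to $0$ and $\infty$, and rewrite the brackets in terms
of the Nijenhuis torsion of $G$. The remaining $n+1$ values then force
this torsion to vanish on $w(\infty)$.

The purpose of this note is to show that counting degrees does give
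$n+3$, provided that 1-forms and vector fields are used
\emph{together}. A form of degree $n$, evaluated on the bracket of two
fields of degree 1, has degree $n+2$. No auxiliary operator, torsion
identity or normalization of the parameter is needed. The fields of
degree 1 are well known: they are the Kronecker normal form of a pencil
and are used in \cite{bd,t,p2}. Our contribution is the count, which we
have not found in the literature.

Both theorems of \cite{p1} are proved below. Section 1 contains the
definitions, Section 2 the theorem on $n+3$ values, and Section 3 the
lifting theorem. Objects are of class $C^\infty$ in Sections 1 and 2
and real-analytic in Section 3.

\section{Basic definitions}

We use homogeneous coordinates $(s:t)$ on $\RP$, identifying $t\in\R$
with $(1:t)$ and $\infty$ with $(0:1)$.

\begin{defi}\label{d1}
Let $\dim M=m=k(n+1)$. A family $\{w(s:t)\}_{(s:t)\in\RP}$ of
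distributions of rank $kn$ on $M$ is a generalized Veronese curve of
distributions if near each point there is a coframe
$\{\g^i_p\}_{1\le i\le k,\ 0\le p\le n}$ such that $w(s:t)$ is the
common kernel of the forms
\[
\g^i(s,t)=\sum_{p=0}^n s^{n-p}t^p\g^i_p,\qquad i=1,\ldots,k.
\]
\end{defi}

Thus $w(t)$ is annihilated by the forms $\g^i(t):=\g^i(1,t)$, and
$w(\infty)$ by the forms $\g^i_n$.

\begin{defi}
A distribution is integrable if its local sections are closed under the
Lie bracket. A generalized Veronese curve of distributions is a
generalized Veronese web if all its members are integrable.
\end{defi}

\begin{rem}\rm
By the Leibniz rule, it suffices to test the brackets of the fields of
a local frame. Since $d\g(X,Y)=-\g([X,Y])$ whenever
$\g(X)=\g(Y)=0$, integrability of $w(t)$ is equivalent to the condition
$d\g^i(t)=\sum_j\beta^i_j(t)\wedge\g^j(t)$ used in \cite{p1}.
\end{rem}

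\section{Main theorem}

\begin{lem}\label{l}
Let $\{e^i_p\}$ be the frame dual to $\{\g^i_p\}$. For every
$(s,t)\ne(0,0)$ the vector fields
\[
v^i_p(s,t)=s\,e^i_p-t\,e^i_{p-1},\qquad 1\le i\le k,\quad 1\le p\le n,
\]
form a frame of $w(s:t)$.
\end{lem}

\noindent{\sc Proof.} The form $\g^j(s,t)$ vanishes on $v^i_p(s,t)$:
this is clear for $j\ne i$, and for $j=i$ its value is
$s\cdot s^{n-p}t^p-t\cdot s^{n-p+1}t^{p-1}=0$. These $kn$ fields are
independent. Indeed, for $s\ne0$ their components along the $e^i_p$,
$p\ge1$, form a triangular matrix with $s$ on the diagonal, and for
$s=0$ they are the fields $-te^i_{p-1}$. \hfill$\square$

\begin{thm}\label{t1}
If a generalized Veronese curve of distributions of codimension $k$ on
$M^{k(n+1)}$ is integrable at $n+3$ distinct points of $\RP$, then it
is a generalized Veronese web.
\end{thm}

\noindent{\sc Proof.} We work on the domain of a coframe from
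Definition \ref{d1}. By Lemma \ref{l}, the distribution $w(s:t)$ is
integrable if and only if all the functions
\begin{equation}\label{e1}
\g^l(s,t)\bigl([v^i_p(s,t),\,v^j_q(s,t)]\bigr)
\end{equation}
vanish. The form in (\ref{e1}) is homogeneous of degree $n$ in $(s,t)$.
The bracket is homogeneous of degree 2, since $s$ and $t$ are constants
on $M$. Hence at each point of $M$ the expression (\ref{e1}) is a
homogeneous polynomial of degree $n+2$ in $(s,t)$. It has $n+3$
distinct zeros in $\RP$, so it is identically zero. \hfill$\square$

\begin{rem}\rm
The proof applies verbatim in the real-analytic and holomorphic
categories. It also allows the forms $\g^i(t)$ to have different
degrees $n_i$, their coefficients still making up a coframe. One takes
$1\le p\le n_i$ in Lemma \ref{l}, and (\ref{e1}) has degree $n_l+2$.
Thus $\max_i n_i+3$ points suffice, which recovers the extension to
Kronecker blocks of unequal size obtained in \cite{t,p2}.
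\end{rem}

\section{Application to complexification}

Theorem \ref{t1} no longer depends on the lifting theorem of \cite{p1},
but Lemma \ref{l} simplifies the proof of that theorem too. We use the
same chart as \cite{p1}, together with a diagonal operator $A$ due to
Turiel (see \cite[Proposition 1.3]{t} and \cite[Remark 4.2]{bd}).

\begin{nota}\rm
A real-analytic chart $(U,\varphi)$ identifies $U$ with an open subset
of $\R^m$. The holomorphic extension $\varphi^c$ of $\varphi$ identifies
the complexification $U^\C$ with the germ of $\C^m$ along this subset.
Each fibre of the real tangent bundle $TU^\C$ is then
$\C^m=\R^m\oplus J\R^m$, where the complex structure $J$ is
multiplication by $\sqrt{-1}$. We write $\pi=\re:U^\C\to U$ and denote
by ${\cal Y}=\{\re\varphi^c=\mathrm{const}\}$ the foliation by the
fibres of $\pi$. For $t=\infty$, the expression $(\Id\pm tJ)F$ means
$JF$.
\end{nota}

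\begin{thm}\label{t2}
Let $\{w(t)\}_{t\in\RP}$ be a real-analytic generalized Veronese curve
of distributions on $M^{k(n+1)}$ which is integrable at every point of
$\RP$ (by Theorem \ref{t1}, $n+3$ points are enough). Then each
$x\in M$ lies in a chart $(U,\varphi)$ admitting a germ along $U$ of an
integrable distribution $F\subset TU^\C$ with the following properties
for all $t\in\RP$:
\begin{enumerate}
\item[(1)] $(\Id+tJ)F$ is integrable;
\item[(2)] $(\Id+tJ)F$ has rank $kn$;
\item[(3)] $(\Id+tJ)F$ is projectable to $U$ along ${\cal Y}$;
\item[(4)] $(\Id-tJ)F$ projects onto $w(t)|_U$.
\end{enumerate}
\end{thm}

\noindent{\sc Proof.} Fix distinct real numbers $a_0,\ldots,a_n$. The
forms $\g^i(a_j)$ make up a coframe, by the Vandermonde determinant. By
the Frobenius theorem, for each $j$ there are analytic functions
$\psi^1_j,\ldots,\psi^k_j$ near $x$ whose differentials have the same
span as $\g^1(a_j),\ldots,\g^k(a_j)$. Together these $m$ functions
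define a chart $(U,\varphi)$.

Let $A$ be the constant diagonal matrix which multiplies each
coordinate $\psi^l_j$ by $a_j$. By Lemma \ref{l}, the form $d\psi^l_j$
vanishes on $e^i_p-a_je^i_{p-1}$. As this holds for all $j$ and $l$, we
have $e^i_p=Ae^i_{p-1}$. The fields $e^i_{p-1}$, $1\le p\le n$, span
$w(\infty)$, so Lemma \ref{l} becomes
\begin{equation}\label{e2}
w(s:t)=(sA-t)\,w(\infty).
\end{equation}

Define $F_z=(A-J)\,w(\infty)_{\pi(z)}$ for $z\in U^\C$. For
$(s,t)\ne(0,0)$ consider the constant linear map $L:\R^m\to\C^m$,
\[
Lu=(s-tJ)(A-J)u=(sA-t)u-J(s+tA)u.
\]
It is injective, because $(A-J)u$ has imaginary part $-u$ and $s-tJ$ is
multiplication by a nonzero complex number. Hence the distribution
$(s-tJ)F=L\,w(\infty)$ has rank $kn$. Taking real parts and using
(\ref{e2}), we see that $d\pi$ maps its fibre at any point $z$ onto
$w(s:t)_{\pi(z)}$. This proves (2), (3) and (4).

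It remains to show that every $(s-tJ)F$ is integrable; this includes
$F$ itself. Suppose first that $sA-t$ is invertible. By (\ref{e2}), the
real part of $Lu$ then lies in $w(s:t)$ exactly when $u\in w(\infty)$.
In other words,
\[
(s-tJ)F=L\R^m\,\cap\,(d\pi)^{-1}w(s:t).
\]
The first distribution on the right is constant, and the second is the
preimage of an integrable distribution under a submersion. Both are
closed under brackets, and so is their intersection.

Only the points $(s:t)=(1:a_j)$ are left. Denote by
$X_1,\ldots,X_{kn}$ the frame $\{Le^i_{p-1}\}$ of $(s-tJ)F$, which
depends linearly on $(s,t)$. Integrability is expressed by the
equations $[X_\alpha,X_\beta]\wedge X_1\wedge\cdots\wedge X_{kn}=0$.
They hold for a dense set of $(s,t)$, hence for all $(s,t)$ by
continuity. This proves (1). \hfill$\square$

\end{document}
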